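# How much of $\Theta_n$ does a delooping need?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berger proved that grouplike reduced Segal $\Theta_n$-spaces model $n$-fold loop spaces. We strengthen this in two ways. First, to deloop through degree $m$, the Segal map at a tree with $n+e$ edges need only be $(m+1-e)$-connected, and this bound is sharp. Second, we determine exactly which face-closed subcategories of $\Theta_n$ model the $n$-fold loop spaces with homotopy in a given range. The criterion is the vanishing of certain relative homology groups of configuration spaces. The first result comes from a connectivity theorem for the Segalification of arbitrary $\Theta_n$-spaces.

## 1. Introduction

Fix $n\ge1$ and write $\Theta=\Theta_n$. Its objects are the planar level trees of height at most $n$. We use the following notation.

- $\dim T$ is the number of edges of $T$, and $e(T)=\dim T-n$.
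- $\gamma(T)$ is the set of vertices of height $n$. Its cardinality $k(T)$ is the *arity*.
- $T$ is *pruned* if all its leaves have height $n$.
- The *globe* $D_h$ is the linear tree of height $h$.
- The *fork* $Y_k$ is the pruned tree of arity $k$ that branches only at height $n-1$.

A *family* is a full subcategory $F\subset\Theta$ that contains $D_n$ and is closed under faces. An *$F$-space* is a presheaf of spaces on $F$. It is *reduced* if its values at trees of height $<n$ are contractible. A reduced $X$ has an underlying pointed space $UX=X(D_n)$ and *Segal maps* $X(T)\to (UX)^{\gamma(T)}$. It is *Segal* if these are equivalences.

We call $X$ *grouplike* in either of two cases: $UX$ is connected; or $Y_2\in F$, the Segal map at $Y_2$ is bijective on $\pi_0$, and the resulting product on $\pi_0UX$ has bijective left translations.

Let $B_FX$ be the geometric realisation of $X$. The functor $B_F$ from reduced $F$-spaces to pointed spaces has a right adjoint $R_F$. This is the restriction to $F$ of Berger's Segal loop functor $R$, and $UR_FZ=\Omega^nZ$. The unit gives
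$$\eta\colon UX\to\Omega^nB_FX .$$
We omit the subscript when $F=\Theta$. Equivalences of categories below are equivalences of $\infty$-categories.

### Known results

We use Berger's main theorem [Be2, Theorem 4.5] in the following form. The case $n=1$ is due to Segal [Se].

**Berger's theorem.** *The functor $R$ takes values in grouplike reduced Segal $\Theta$-spaces. The adjunction $B\dashv R$ restricts to an equivalence between these and pointed $(n-1)$-connected spaces.*

Reduced Segal $\Theta$-spaces have since been identified with $E_n$-monoids [Bw, Ha]. Rezk [Re] used unreduced ones to model $(\infty,n)$-categories. The recognition principle has been extended to $\infty$-topoi [Lu, §5.2.6] and to representation spheres of finite groups [Ju]. All these results take a full coherent structure as input.

The study of partial structures begins with Stasheff [Sta]. Batanin [Bat] indexed the operadic coherence cells of $E_n$ by pruned trees. The best general finiteness theorem I know is Barkan's [Bar]: in a complete $\infty$-category with $d$-truncated mapping spaces, $E_n$-monoids are equivalent to their restrictions to arity $\le d+3$. Stenzel [Ste] gives related bounds for extending partial $E_n$-structures. Barkan and Steinebrunner [BS] give a formula for Segalification.

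### New results

A map is *$r$-connected* if its homotopy fibres are $(r-1)$-connected. This is no condition when $r<0$. Let $F(c,w)$ be the smallest family containing all pruned trees with
$$e(T)+c\,k(T)\le w .$$
It is finite when $w$ is finite.

**Theorem A.** *Let $c\ge0$, $1\le m\le\infty$ and $F\supset F(c,m+1)$. Let $X$ be a grouplike reduced $F$-space with $UX$ $(c-1)$-connected. Suppose that the Segal map at every $T\in F$ of height $n$ is $(m+1-e(T))$-connected. Then $\eta\colon UX\to\Omega^nB_FX$ is $m$-connected.*

*Let $F=\Theta$, and let $T\ne D_n$ be any tree of height $n$ with $e(T)\le m<\infty$. The statement becomes false if the connectivity hypothesis is lowered by one at $T$ alone.*

The case $m=\infty$ is Berger's delooping statement. At the other extreme, take $c\geq1$, $m=2c-1$ and $F$ the family of globes. Then $B_FX=\Sigma^nUX$, and Theorem A is the Freudenthal suspension theorem.

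Let $K_k$ be the one-point compactification of the ordered configuration space $\mathrm{Conf}_k(\mathbb R^n)$. Apart from the base point, its Fox–Neuwirth decomposition has $k!$ cells of dimension $\dim T$ for each pruned tree $T$ of arity $k$. Let $K_k^F$ be the subcomplex formed by the base point and the cells with $T\in F$.

**Theorem B.** *Let $0\le c\le d<\infty$, and let $F$ be a family, containing $Y_2$ if $c=0$. The following are equivalent.*

1. *$R_F$ is an equivalence from pointed $(n+c-1)$-connected $(n+d)$-types to grouplike reduced Segal $F$-spaces whose underlying space is a $(c-1)$-connected $d$-type.*
2. *$H_i(K_k,K_k^F;\mathbb Z)=0$ whenever $k\geq 1$ and $i+ck\le n+d+2$.*

We say that such an $F$ *suffices*.

**Corollary.** *Among the families considered in Theorem B:*

- *(a) $F(c,d+2)$ suffices. For $n\le2$ it is contained in every family that suffices. For $n\ge3$ it need not be minimal.*
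- *(b) The trees of arity $\le r$ suffice if and only if $r\ge\lfloor (d+3)/(c+1)\rfloor$.*
- *(c) For $c=0$, the trees with at most $N$ edges suffice if and only if $N\ge n+d+2$.*

The counterpart in $\Theta_n$ of Barkan's truncation contains $1+n+\dots+n^{d+2}$ pruned trees. The family $F(0,d+2)$ contains at most $2^{d+2}$, for every $n$. Batanin's operadic cells suggest that this particular family should suffice. Theorem B decides the question for every family and every range of homotopy groups.

The last theorem needs no inverses, and its first two parts need no reducedness. Unreduced Segal maps are recalled in §2. Let $L$ be the left adjoint to the inclusion of Segal $\Theta$-spaces.

**Theorem C.**

1. *Let $N\in\mathbb Z$. Let $X$ be a $\Theta$-space whose Segal map at each non-globe $T$ is $(N+1-\dim T)$-connected. Then $X(T)\to LX(T)$ is $(N-\dim T)$-connected for all $T$. If $X$ is reduced, the same holds for its reflection $L_{\rm red}X$ into reduced Segal $\Theta$-spaces.*
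2. *Let $d\ge n$. Consider Segal objects for which $X(D_h)\to X(\partial D_h)$ is $(d-h)$-truncated for all $h\le n$. On these, restriction from $\Theta$ to the trees with at most $d+2$ edges is an equivalence.*
3. *Let $d\geq0$, and let $\mathcal C$ have finite products and $d$-truncated mapping spaces. Restriction from $\Theta$ to $F(0,d+2)$ is an equivalence on reduced Segal objects of $\mathcal C$.*

With $d=n$, part 2 describes Rezk's weak $n$-categories using only the trees with at most $n+2$ edges.

## 2. Preliminaries

### Connectivity

A map is *$t$-truncated* if its homotopy fibres are $t$-types. For $t\le-2$ this means that it is an equivalence. We use three standard facts.

**(C1)** The $r$-connected maps are closed under composition, retracts, homotopy cobase change and homotopy colimits. If $f$ and $gf$ are $r$-connected, so is $g$.

**(C2)** Every map factors, uniquely up to equivalence, as an $r$-connected map followed by an $(r-1)$-truncated map. A map with both properties is an equivalence. The $t$-truncated maps are closed under composition and homotopy base change. If $A\to A'$ is $t$-truncated and $p\ge0$, its $p$-fold iterated diagonal
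$$A\to A'\times_{\mathrm{Map}(S^{p-1},A')}\mathrm{Map}(S^{p-1},A)$$
is $(t-p)$-truncated. Here $S^{-1}=\emptyset$.

**(C3)** A map of homotopy pullbacks is $r$-connected if it is $r$-connected on the two factors and $(r+1)$-connected on the base.

We model spaces by simplicial sets.

**Lemma 2.1.** *Let a simplicial set, or a presheaf, $A$ be the union of an order-preserving family of subobjects $A_p$ indexed by a poset. Suppose that for each element $x$ of $A$, the poset $\{p:x\in A_p\}$ has a least element. Then $\operatorname{hocolim}A_p\simeq A$.*

*Proof.* The homotopy colimit is the diagonal of a bisimplicial set. In each degree of $A$, this is the disjoint union over $x$ of the nerves of the posets $\{p:x\in A_p\}$. These nerves are contractible. ∎

### The category $\Theta$

We recall some facts from [Be1], [Be2, §3], [BR] and [Ha, §2]. A morphism $[p](S_1,\dots,S_p)\to[q](T_1,\dots,T_q)$ consists of $\phi\colon[p]\to[q]$ and morphisms $S_i\to T_j$ in $\Theta_{n-1}$ for $\phi(i-1)<j\le\phi(i)$.

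The category $\Theta$ is a Reedy category with degree $\dim$. Each morphism is uniquely a *degeneracy* (split epimorphism) followed by a *face* (monomorphism). Each element of a presheaf is uniquely a degeneracy of a nondegenerate element. The latching object $L_TX$ is the subspace of degenerate elements of $X(T)$, so every $X$ is Reedy cofibrant. The same holds over any family.

Recursively, a morphism is *active* if $\phi$ preserves endpoints and all components are active. It is *inert* if $\phi$ is an interval inclusion and all components are inert. Each morphism is uniquely an active morphism followed by an inert one.

Unwinding the recursion, active morphisms $S\to T$ correspond to maps of rooted trees $T\to S$ that preserve height and weakly preserve the order of siblings. Degeneracies correspond to injective tree maps, so the degeneracies out of $T$ correspond to its rooted subtrees. Active faces, called *inner faces*, correspond to surjective tree maps.

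In particular, there is a unique active $a_T\colon D_n\to T$. By uniqueness of the factorisation,
$$\phi\colon S\to T\text{ is active}\iff\phi\, a_S=a_T. \tag{1}$$

The representable presheaf $\Theta[T]$ has three subobjects that we need:

- $\partial T$ is the union of the proper faces.
- $\Lambda T$ consists of the non-active morphisms. It is the union of the proper inert faces.
- $\mathrm{Sp}\,T$ is the union of the inert faces that are globes.

We have $\Lambda D_h=\partial D_h$. For a non-globe, $\mathrm{Sp}\,T\subset\Lambda T\subset\partial T$.

For a presheaf $A$, write $X(A)$ for the derived mapping space from $A$ to $X$. The Segal map of a general $X$ is
$$X(T)\to X(\mathrm{Sp}\,T)\simeq X(D_{h_1})\times_{X(D_{g_1})}\cdots\times_{X(D_{g_{s-1}})}X(D_{h_s}). \tag{2}$$
Here the $h_i$ are the heights of the leaves, and $g_i<\min(h_i,h_{i+1})$ is the height at which consecutive leaves meet.

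If $X$ is reduced, the subpresheaf generated by its values in height $<n$ is levelwise contractible. After collapsing it, we may assume that those values are points. The Segal maps $X(T)\to(UX)^{\gamma(T)}$ then commute strictly with degeneracies, which act on the targets by inserting base points.

**Lemma 2.2.** *For every $X$, we have $L_TX\simeq\operatorname{hocolim}_{T'\subsetneq T}X(T')$, indexed by the proper rooted subtrees. If $M$ is pointed and $T$ has height $n$, then*
$$\operatorname{hocolim}_{T'\subsetneq T}M^{\gamma(T')}\to M^{\gamma(T)}$$
*is equivalent to the inclusion of the fat wedge if $T$ is pruned, and is an equivalence otherwise.*

*Proof.* Apply Lemma 2.1. A degenerate element comes from a least subtree, namely the one carrying its nondegenerate representative. For a simplex of $M^{\gamma(T)}$, the least subtree is spanned by its non-base coordinates. This subtree is proper unless $T$ is pruned and no coordinate is the base point. ∎

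### Realisation and configurations

Berger's realisation preserves colimits and finite limits, and $|\Theta[T]|$ is a regular CW ball of dimension $\dim T$ [Be2, §3]. The space $B_FX$ is the coend over $F$ of $X$ with these balls. By Reedy cofibrancy it is also $\operatorname{hocolim}_{F^{\rm op}}X$. For $p>0$, its skeletal filtration has quotients
$$\bigvee_{T\in F,\ \dim T=p}S^p\wedge X(T)/L_TX. \tag{3}$$

The pointed presheaf $T\mapsto\gamma(T)_+$ is $\Theta[D_n]/\partial D_n$ [Be2, Proposition 3.16]. Hence $P_k(T)=(\gamma(T)_+)^{\wedge k}$ realises to $S^{nk}$. Its quotient by the fat diagonal is
$$I_k(T)=\mathrm{Inj}(\{1,\dots,k\},\gamma(T))_+,$$
which realises to $K_k$.

The nondegenerate non-base elements of $I_k$ are the pruned trees with bijectively labelled leaves. Thus $B_FI_k=K_k^F$. These are the Fox–Neuwirth cells [FN, AH]: the tree of a configuration has as its vertices of height $h$ the distinct projections of the points to the first $h$ coordinates, ordered lexicographically.

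## 3. The boundary of a tree

In this section $T$ is a non-globe of height $h$, and $p=\dim T-h-1\ge0$. The inner faces of $T$ form a poset with least element $D_h$ and greatest element $T$. Let $J$ be the open interval between them. It plays the role that partition complexes play in [Bar].

**Lemma 3.1.** $|J|\cong S^{p-1}$.

*Proof.* We use a decomposition into cones in the manner of [BZ]. For a tree $S$ of height $h$, consider the real functions on its non-root vertices that are weakly increasing on each set of siblings. Let $C(S)$ be the cone of these functions, modulo those that depend only on height. It is a closed convex cone of dimension $\dim S-h$. Its interior consists of the functions that are strictly increasing on siblings.

An inner face $S$ of $T$ is a surjective tree map $T\to S$, so it embeds $C(S)$ linearly in $C(T)$. Every $x\in C(T)$ lies in the relative interior of exactly one such $C(S)$. To obtain $S$, identify two vertices when $x$ takes the same sequence of values along their paths from the root, and order siblings by the value of $x$. Applying this to each $S$ shows that $C(S)$ is the union of the relative interiors of the $C(S')$ with $S'\le S$.

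We have $C(D_h)=0$. For $S\ne D_h$, the cone $C(S)$ is not a linear subspace, so it meets the unit sphere in a closed ball of dimension $\dim S-h-1$. These balls form a regular CW complex with face poset $J\cup\{T\}$. The subcomplex with face poset $J$ is the boundary of the top cell, which has dimension $p$. ∎

**Lemma 3.2.** *Let $X\to W$ be a map of $\Theta$-spaces that are Segal at every proper face of $T$.*

*(a) The map $X(\Lambda T)\to X(\mathrm{Sp}\,T)$ is an equivalence.*

*(b) If $X(D_h)\to W(D_h)\times_{W(\partial D_h)}X(\partial D_h)$ is $t$-truncated, then*
$$X(\partial T)\to W(\partial T)\times_{W(\Lambda T)}X(\Lambda T)$$
*is $(t-p)$-truncated.*

*Proof.* (a) Every morphism to $T$ factors through a least inert face. By Lemma 2.1, $\Lambda T\simeq\operatorname{hocolim}\Theta[S]$ and $\mathrm{Sp}\,T\simeq\operatorname{hocolim}\mathrm{Sp}\,S$, both indexed by the proper inert faces $S$. Now use the Segal condition at these faces.

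(b) For $S\in J\cup\{D_h\}$, put $A_S=\Lambda T\cup\Theta[S]$. By (1), we have $\Lambda T\cap\Theta[S]=\Lambda S$, and the image of an active morphism is an inner face. Lemma 2.1 therefore gives $\partial T\simeq\operatorname{hocolim}_SA_S$.

Fix $\lambda\in X(\Lambda T)$. The fibre of $X(\partial T)$ over $\lambda$ is the homotopy limit of the fibres of the maps $X(A_S)\to X(\Lambda T)$. Each of these maps is a base change of $X(S)\to X(\Lambda S)$. For $S\in J$, its fibre is contractible, by (a) and the Segal condition at $S$. For $S=D_h$, its fibre is a fibre $\Phi_X$ of $X(D_h)\to X(\partial D_h)$.

The indexing poset is a cone on $J$, and the values on $J$ map to the value at the cone point. The homotopy limit is therefore a homotopy fibre of the inclusion of constant maps
$$\Phi_X\to\mathrm{Map}(|J|,\Phi_X).$$
This description is natural in $(X,\lambda)$. So each fibre of the map in (b) is a fibre of
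$$\Phi_X\to\Phi_W\times_{\mathrm{Map}(|J|,\Phi_W)}\mathrm{Map}(|J|,\Phi_X).$$
By hypothesis $\Phi_X\to\Phi_W$ is $t$-truncated. Apply Lemma 3.1 and (C2). ∎

## 4. Proofs of Theorems C and A

We take a Moore–Postnikov factorisation one tree at a time, with a degree that depends on the tree. The resulting object turns out to satisfy the Segal condition exactly.

**Proposition 4.1.** *Let $X$ satisfy the hypothesis of Theorem C(1), and let $X\to W$ be a map with $W$ Segal. There is a factorisation $X\to X'\to W$ such that $X'$ is Segal and $X(T)\to X'(T)$ is $(N-\dim T)$-connected for all $T$. If $X$ and $W$ are reduced, so is $X'$.*

*Proof.* Take $W$ Reedy fibrant. Put
$$r(T)=\begin{cases}N-\dim T&\text{if $T$ is a globe,}\\ N+1-\dim T&\text{otherwise.}\end{cases}$$
We use the usual inductive construction of factorisations of Reedy diagrams [Hi, Chapter 15]. Once $X'$ is defined in degrees below $\dim T$, there is a canonical map
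$$P_T:=X(T)\cup_{L_TX}L_TX'\longrightarrow Q_T:=W(T)\times_{W(\partial T)}X'(\partial T).$$
Define $X'(T)$ by factoring this map as an $r(T)$-connected cofibration followed by an $(r(T)-1)$-truncated fibration. Then $X'\to W$ is a Reedy fibration.

If $X$ and $W$ are reduced, induction shows that $P_T$ and $Q_T$ are contractible for $T$ of height $<n$. Hence so is $X'(T)$.

*The map $X(T)\to X'(T)$ is $r(T)$-connected.* By induction, $X(T')\to X'(T')$ is $(N+1-\dim T)$-connected for every proper subtree $T'$. By Lemma 2.2 and (C1), so are $L_TX\to L_TX'$ and $X(T)\to P_T$. Compose with $P_T\to X'(T)$.

*The object $X'$ is Segal.* We argue by induction on $\dim T$. Let $T$ be a non-globe of height $h$, and put $r=r(T)$. We show that the Segal map $s\colon X'(T)\to X'(\mathrm{Sp}\,T)$ is both $r$-connected and $(r-1)$-truncated.

By (2), (C3) and the previous step, $X(\mathrm{Sp}\,T)\to X'(\mathrm{Sp}\,T)$ is $(N-h)$-connected, and $N-h\ge r$. The hypothesis on $X$ then makes the composite $X(T)\to X'(\mathrm{Sp}\,T)$ $r$-connected. Since $X(T)\to X'(T)$ is $r$-connected, so is $s$.

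Next, factor $s$ as
$$X'(T)\to Q_T\to W(T)\times_{W(\Lambda T)}X'(\Lambda T)\to X'(\mathrm{Sp}\,T).$$
The first map is $(r-1)$-truncated by construction. The third is an equivalence, by Lemma 3.2(a) and the Segal condition for $W$. The second is a base change of the map in Lemma 3.2(b) for $X'\to W$. By the construction at $D_h$, that lemma applies with $t=N-h-1$, and
$$t-p=(N-h-1)-(\dim T-h-1)=r-1 .$$
Thus $s$ is $(r-1)$-truncated. By (C2) it is an equivalence. ∎

**Proof of Theorem C(1).** Apply the proposition to $X\to LX$. Since $X'$ is Segal, the universal property of $LX$ gives a section of $X'\to LX$ under $X$. So $X\to LX$ is a retract of $X\to X'$. The same argument applies to $L_{\rm red}$. ∎

**Proof of Theorem C(2).** Let $j$ be the inclusion of the trees with at most $d+2$ edges. Let $W$ be a Segal $\Theta$-space of the stated kind, and let $\dim T\ge d+3$. Lemma 3.2(b), applied to $W\to *$, shows that $W(\partial T)\to W(\Lambda T)$ is $(d+1-\dim T)$-truncated. It is therefore an equivalence, and so $W(T)\simeq W(\partial T)$. Thus $W$ is right Kan extended along $j$, and restriction is fully faithful.

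Given an object $X$ of the stated kind on the smaller category, apply Proposition 4.1 to $j_!X\to*$ with $N=d+1$. Here $j_!$ is left Kan extension. The hypothesis is vacuous at the new trees. By induction on $h$, the map $P_{D_h}\to Q_{D_h}$ is equivalent to $X(D_h)\to X(\partial D_h)$, which is already $(d-h)$-truncated. So $X(D_h)\simeq X'(D_h)$ for all $h$. By the Segal condition, $X'$ extends $X$. ∎

**Proposition 4.2.** *Let $m<\infty$ and let $j\colon F\to\Theta$ be the inclusion. Let $X$ satisfy the hypotheses of Theorem A, except that it need not be grouplike. Then $UX\to UL_{\rm red}\,j_!X$ is $m$-connected.*

*Proof.* Put $M=UX$ and $\bar X=j_!X$. Then $\bar X$ is reduced and restricts to $X$. For $T\notin F$ all elements of $\bar X(T)$ are degenerate.

We show by induction that the Segal map of $\bar X$ at each $T$ of height $n$ is $(m+1-e(T))$-connected. For $T\in F$ this is the hypothesis. For $T\notin F$, Lemma 2.2 factors the Segal map as
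$$\operatorname{hocolim}_{T'\subsetneq T}\bar X(T')\to\operatorname{hocolim}_{T'\subsetneq T}M^{\gamma(T')}\to M^{\gamma(T)}.$$
The first map has the required connectivity by induction and (C1). The second is an equivalence unless $T$ is pruned. If $T$ is pruned, it is the inclusion of a fat wedge, and so is $(c\,k(T)-1)$-connected. Since $T\notin F(c,m+1)$, we have $c\,k(T)-1\ge m+1-e(T)$.

Now apply Theorem C(1) with $N=n+m$. ∎

**Proof of Theorem C(3).** First let $\mathcal C$ be the $\infty$-category of $d$-types. Restriction is conservative and has left adjoint $\tau_{\le d}L_{\rm red}\,j_!$, with truncation taken levelwise. By Proposition 4.2 with $c=0$ and $m=d+1$, the unit is an equivalence on underlying spaces, and hence an equivalence. So restriction is an equivalence.

For general $\mathcal C$, use the Yoneda embedding. A reduced Segal object of $\mathcal C$ is the same as a presheaf on $\mathcal C$ of reduced Segal $d$-types whose underlying presheaf is representable. Restriction does not change the underlying presheaf. ∎

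**Proof of Theorem A.** It is enough to treat finite $m$. Put $W=L_{\rm red}\,j_!X$. By Proposition 4.2, $UX\to UW$ is $m$-connected. In particular it is bijective on $\pi_0$, so $W$ is grouplike. Every $RZ$ is reduced Segal, so adjunction gives $B_FX=Bj_!X\simeq BW$. By Berger's theorem, $\eta$ is identified with $UX\to UW\simeq\Omega^nBW$.

For sharpness, put $q=m-e(T)$ and $X=S^q\wedge(\Theta[T]/\partial T)$. The space $X(S)$ is a wedge of $q$-spheres indexed by the degeneracies $S\to T$. So $X$ is reduced, $UX=*$, and all its Segal maps are $q$-connected.

If $S\ne T$ and $X(S)\ne*$, then $e(S)>e(T)$, and so $q\ge m+1-e(S)$. The hypothesis thus holds away from $T$, and fails by one at $T$. But $BX=S^{n+m}$, and $*\to\Omega^nS^{n+m}$ is not surjective on $\pi_m$. ∎

## 5. Proof of Theorem B

Call condition 2 of Theorem B **(H)**.

Let $X\to X'$ be a map of reduced Segal $F$-spaces, with underlying map $M\to G$. By (3) and Lemma 2.2 there is a spectral sequence
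$$E^1_{p,q}=\bigoplus_{\substack{T\in F\text{ pruned}\\ \dim T=p}}H_q\big(G^{\wedge k(T)},M^{\wedge k(T)}\big)\ \Longrightarrow\ H_{p+q}(B_FX',B_FX). \tag{4}$$
Only $D_n$ contributes to $p=n$, and only $Y_2$ to $p=n+1$. The ball $|\Theta[Y_2]|$ is the $(n-1)$-fold suspension of a triangle. Hence the differential between these two columns is induced by $\pm(\mathrm{pr}_{1*}-\mu_*+\mathrm{pr}_{2*})$, where $\mu$ is the multiplication.

### 5.1 Trees forced by (H)

For $n\ge2$, let $V$ be the pruned tree of arity two that branches at height $n-2$.

**Lemma 5.1.** *Assume (H). Then $F$ contains every pruned tree $T$ with $e(T)+c\,k(T)\le d+2$ that branches only at heights $0$ and $n-1$. If $c=0$ and $n\ge2$, then $F$ contains $Y_2$, $Y_3$ and $V$.*

*Proof.* Let $O_k=K_k\setminus K_k^F$. This is an open subset of $\mathrm{Conf}_k(\mathbb R^n)$, and Poincaré duality gives $H_i(K_k,K_k^F)\cong H^{nk-i}(O_k)$.

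The tree $T$ consists of forks $Y_{k_1},\dots,Y_{k_r}$ joined at the root. With $k=\sum k_j$, we have $\dim T=k+r(n-1)$. Suppose $T\notin F$.

Divide the labels into blocks of sizes $k_j$. Consider the configurations whose $j$-th block lies in $(j,j+1)\times\mathbb R^{n-1}$ for each $j$. The tree of any such configuration has a surjective tree map to $T$. It therefore has $T$ as a face, and is not in $F$. So these configurations lie in $O_k$, and they give a homotopy section of the forgetful map
$$O_k\to\prod_j\mathrm{Conf}_{k_j}(\mathbb R^n).$$
The target has nonzero cohomology in degree $(n-1)(k-r)=nk-\dim T$ [Co]. Hence $H_{\dim T}(K_k,K_k^F)\ne0$, which contradicts (H).

For $c=0$ this gives $Y_2,Y_3\in F$. The tree $V$ is a face of every pruned tree of arity two other than $Y_2$. If $V\notin F$, then $O_2$ consists of the pairs of points with distinct projections to $\mathbb R^{n-1}$. So $O_2\simeq S^{n-2}$ and $H_{n+2}(K_2,K_2^F)\ne0$, again contradicting (H). ∎

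### 5.2 Sufficiency

**Lemma 5.2.** *Assume (H) and $n\ge2$. Let $Z$ be $(n+c-1)$-connected and let $X=RZ$. Then $H_i(BX,B_FX)=0$ for $i\le n+d+2$.*

*Proof.* For a presheaf $\mathcal A$ of abelian groups on $\Theta$, let $H_*(\Theta,F;\mathcal A)$ be the homology of the cone of the map from its derived colimit over $F^{\rm op}$ to its derived colimit over $\Theta^{\rm op}$. The homology spectral sequence of a homotopy colimit takes the form
$$H_p(\Theta,F;\tilde H_qX)\Longrightarrow H_{p+q}(BX,B_FX).$$
We show that its terms vanish for $p+q\le n+d+2$.

Put $G=\Omega^nZ$. For every pointed space $A$, the presheaf $[A,X(-)]$ is a reduced Segal $\Theta$-set. It is therefore the nerve of a strict $n$-category with one $(n-1)$-cell [Be2, Remark 3.15], that is, of the commutative monoid $[A,G]$. So in the homotopy category, $X$ is the functor $T\mapsto G^{\gamma(T)}$, with operators acting by summation. Consequently
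$$\tilde H_qX(T)=\mathcal N(\gamma(T)_+),\qquad\text{where}\quad\mathcal N(S_+)=\tilde H_q(G^S)$$
is a functor on finite pointed sets.

We use the cross-effect filtration, as in [Pi]. Let $\mathcal N_k(S_+)$ be the sum of the images of $\mathcal N(S'_+)$ for $S'\subset S$ with $|S'|\le k$. These subfunctors exhaust $\mathcal N$, and $\mathcal N_0=0$. The stable splitting of a product gives
$$(\mathcal N_k/\mathcal N_{k-1})(S_+)=\bigoplus_{S'\subset S,\ |S'|=k}\tilde H_q(G^{\wedge S'}).$$
A pointed map acts on the summand $S'$ by relabelling if it is injective on $S'_+$, and by zero otherwise. On $\Theta$, this quotient is therefore
$$\tilde{\mathbb Z}[I_k]\otimes_{\Sigma_k}\tilde H_q(G^{\wedge k}).$$
It vanishes unless $q\ge ck$.

By (H), the group $H_p(\Theta,F;\tilde{\mathbb Z}[I_k])=H_p(K_k,K_k^F)$ vanishes for $p\le n+d+2-ck$. The values of $\tilde{\mathbb Z}[I_k]$ are free $\mathbb Z[\Sigma_k]$-modules. A free resolution of $\tilde H_q(G^{\wedge k})$ thus gives a resolution of the quotient by direct sums of copies of $\tilde{\mathbb Z}[I_k]$. So the same vanishing holds for the quotient. Since $q\ge ck$, this covers all $p\le n+d+2-q$. Induction on $k$ and passage to the union finish the proof. ∎

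**Lemma 5.3.** *Let $n\ge2$ and $m\ge1$. Let $X\to X'$ be a map of grouplike reduced Segal $F$-spaces, with underlying map $f\colon M\to G$. Assume either that $M$ and $G$ are connected, or that $Y_2,Y_3,V\in F$. If $H_i(B_FX',B_FX)=0$ for $i\le n+m$, then $\pi_0f$ is bijective and $H_q(G,M)=0$ for $q\le m$.*

*Proof.* Suppose first that $Y_2,Y_3,V\in F$. Regard $X\to X'$ as a Segal object in the homotopy category of maps of spaces. The trees $Y_2$ and $Y_3$ make $f$ a monoid object there.

This monoid is commutative, by the Eckmann–Hilton argument, which runs as follows. If $S\in F$ has arity one, the active and inert maps $D_n\to S$ are both sections of the degeneracy $S\to D_n$. A Segal object inverts this degeneracy, so the two maps act in the same way. It follows that the two inner faces $Y_2\to V$ act, in Segal coordinates, as the identity and the transposition. By (1), they have the same composite with $a_{Y_2}$. So $\mu$ is commutative.

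In particular, $\pi_0M$ and $\pi_0G$ are abelian groups. The spectral sequence (4) for $*\to X$ gives $H_n(B_FX)\cong\pi_0M$, and similarly for $X'$. The hypothesis makes the map on $H_n$ an isomorphism, so $\pi_0f$ is bijective. Write $\pi$ for the common group.

Let $q\ge1$ be least with $E:=H_q(G,M)\ne0$, if there is such a $q$. Translation makes $\pi$ act on $E=\bigoplus_{g\in\pi}E_g$, where the sum is over components. The action permutes the summands simply transitively, and left and right translations agree.

By the Künneth theorem, $H_q(G^2,M^2)$ is generated by the images of $E$ under the inclusions $(g,-)$ and $(-,g)$ for $g\in\pi$. The map $\mathrm{pr}_{1*}-\mu_*+\mathrm{pr}_{2*}$ sends either image of $x\in E$ to $x-gx$. The terms of (4) vanish in rows below $q$ and in columns below $n$. Therefore
$$H_{n+q}(B_FX',B_FX)\cong E/\langle x-gx\rangle .$$
This group is isomorphic to any one summand $E_g$, so it is nonzero. Hence $q>m$.

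If $M$ and $G$ are connected, the same calculation applies with $\pi$ trivial. In row $q$ the differential vanishes by unitality, or is absent if $Y_2\notin F$. ∎

**Proof of 2 ⇒ 1.** Let $X$ be an $F$-space as in condition 1. Put $M=UX$ and $Z=B_FX$.

The space $Z$ is $(n+c-1)$-connected. Indeed, if $Z'$ is a pointed $(n+c-1)$-type, then $R_FZ'$ is reduced and levelwise $(c-1)$-truncated, while $X$ is levelwise $(c-1)$-connected. So $\mathrm{Map}_*(Z,Z')\simeq\mathrm{Map}(X,R_FZ')$ is contractible.

Thus $\tau_{\le n+d}B_F$ is left adjoint to the functor in condition 1, and that functor is conservative. It remains to show that the unit is an equivalence. For this it is enough that $\eta\colon M\to\Omega^nZ$ be $(d+1)$-connected.

If $n=1$, Lemma 5.1 gives $F\supset F(c,d+2)$, and Theorem A applies.

Let $n\ge2$. The composite
$$B_FX\to B_FR_FZ\to BRZ\simeq Z$$
is the identity. By Lemma 5.2 and the exact sequence of a triple, $H_i(B_FR_FZ,B_FX)=0$ for $i\le n+d+1$. By Lemmas 5.1 and 5.3, $\eta$ is bijective on $\pi_0$, and $H_q(\Omega^nZ,M)=0$ for $q\le d+1$.

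The components of $M$ are simple spaces. If $c=0$, then $M$ is a homotopy associative grouplike H-space. If $c=1$, then $Y_2\in F$ by Lemma 5.1, so $M$ is a connected H-space. If $c\ge2$, then $M$ is simply connected. The components of $\Omega^nZ$ are also simple. The Whitehead theorem for simple spaces now shows that $\eta$ is $(d+1)$-connected. ∎

### 5.3 Necessity

**Lemma 5.4.** *Assume condition 1 of Theorem B. Let $Z$ be a pointed $(n+c-1)$-connected $(n+d)$-type, and let $X=RZ$. Then $\tilde H_p(B_FX)\to\tilde H_p(BX)$ is injective for $p\le n+d+1$.*

*Proof.* For $p<n+c$ the source vanishes, by the connectivity argument in the preceding proof, which did not use (H). For larger $p$, put $A=\mathbb Q/\mathbb Z$. It is enough to show that $H^p(BX;A)\to H^p(B_FX;A)$ is onto.

For $n+c\le p\le n+d$, this follows from full faithfulness:
$$\mathrm{Map}_*(Z,K(A,p))\simeq\mathrm{Map}(R_FZ,R_FK(A,p))\simeq\mathrm{Map}_*(B_FX,K(A,p)).$$

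Let $p=n+d+1$. A class $u\in H^p(B_FX;A)$ is represented by a map $R_FZ\to R_FK(A,p)$. The fibre of this map is a reduced Segal $F$-space. Its underlying space is the fibre of a map $\Omega^nZ\to K(A,d+1)$, and so is a $(c-1)$-connected $d$-type. The fibre is also grouplike. For $c\geq1$ this is automatic. For $c=0$, the shear map $(\mathrm{pr}_1,\mu)$ is an equivalence for the source and the target, and hence for the fibre.

By condition 1, the map from this fibre to $R_FZ$ is the restriction of a map $X''=RZ''\to X$. Its underlying map $M\to G$ is $d$-connected, and both spaces are $(c-1)$-connected. Therefore
$$H_q(G^{\wedge k},M^{\wedge k})=0\quad\text{for }q<d+1+c(k-1).$$

Every pruned $T\notin F$ satisfies $e(T)+c(k(T)-1)\ge2$, because $Y_2\in F$ when $c=0$. Such trees therefore contribute to the spectral sequence (4) over $\Theta$ only in total degrees $\ge p+2$. It follows that
$$H^p(BX,BX'';A)\cong H^p(B_FX,B_FX'';A).$$
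The class $u$ vanishes on $B_FX''$. So it lifts to this relative group, and hence extends to $BX$. ∎

**Proof of 1 ⇒ 2.** Suppose $H_i(K_k,K_k^F)\ne0$ with $i+ck\le n+d+2$. Choose $k$ minimal, and then $i$ minimal. Since $D_n\in F$, we have $k\ge2$.

Put $A(T)=S^c\wedge\gamma(T)_+$ and $X(T)=(\tilde{\mathbb Z}[A(T)])^k$. This is a grouplike reduced Segal $\Theta$-space with underlying space $K(\mathbb Z^k,c)$. By Berger's theorem, Lemma 5.4 applies to it.

As a presheaf of simplicial abelian groups, $\tilde{\mathbb Z}[X]$ has $\tilde{\mathbb Z}[\tilde{\mathbb Z}[A]]^{\otimes k}$ as a natural retract. Moreover, $\tilde{\mathbb Z}[A]$ is a natural retract of $\tilde{\mathbb Z}[\tilde{\mathbb Z}[A]]$. So $\tilde{\mathbb Z}[X]$ has the natural retract
$$\tilde{\mathbb Z}[A]^{\otimes k}=\tilde{\mathbb Z}[S^{ck}\wedge P_k].$$
Lemma 5.4, in degree $i-1+ck$, now shows that $\tilde H_{i-1}(B_FP_k)\to\tilde H_{i-1}(BP_k)$ is injective. Since $BP_k=S^{nk}$, the map
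$$\tilde H_i(S^{nk})\to H_i(BP_k,B_FP_k) \tag{5}$$
is onto.

Filter $P_k$ by the number $r$ of distinct coordinates. The $r$-th quotient is a wedge of copies of $I_r$, and the last quotient is $I_k$. By minimality of $k$, the pairs $(K_r,K_r^F)$ with $r<k$ have no homology in degrees $\le i$. So the target of (5) is $H_i(K_k,K_k^F)$.

This group is nonzero, so $i=nk$ and the group is cyclic. It is also free, because $nk$ is the top dimension. By minimality of $i$, the pair $(K_k,K_k^F)$ has no other homology. Its Euler characteristic is therefore $\pm1$. But the number of its cells in each dimension is divisible by $k!\ge2$. This is a contradiction. ∎

### 5.4 Proof of the Corollary

If $F\supset F(c,d+2)$, then $(K_k,K_k^F)$ has no cells of dimension $\le n+d+2-ck$, so (H) holds. For $n\le2$, every pruned tree branches only at heights $0$ and $n-1$, so Lemma 5.1 gives the converse.

For all $n$, Lemma 5.1 forces $Y_k\in F$ whenever $(c+1)k\le d+3$. This gives necessity in (b) and (c). Sufficiency follows from the first paragraph, using for (b) that $e(T)\ge k(T)-1$ for pruned $T$.

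To a pruned tree, associate the sequence $(a_1,\dots,a_{k-1})$, where $n-a_j$ is the height at which leaves $j$ and $j+1$ meet. This is a bijection onto sequences with $1\le a_j\le n$, and $e(T)=\sum a_j$. It gives the counts stated in the introduction.

Finally, let $n\ge3$, $c=0$ and $d=1$. Remove the tree $(2,1)$ from $F(0,3)$. It has maximal dimension there, so what remains is a family $F$. The only group in (H) that could be nonzero is $H_{n+3}(K_3,K_3^F)$, which is generated by the cells of type $(2,1)$.

The tree $(3,1)$ has exactly two faces of codimension one and arity three, one of type $(2,1)$ and one of type $(1,2)$. The latter lies in $F$. So every cell of type $(2,1)$ is a relative boundary, and $F$ suffices. This corresponds to the classical fact that, for a symmetry, one hexagon axiom implies the other. ∎

## References

- [AH] D. Ayala, R. Hepworth, *Configuration spaces and $\Theta_n$*, Proc. Amer. Math. Soc. 142 (2014).
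- [Bar] S. Barkan, *Arity approximation of $\infty$-operads*, arXiv:2207.07200.
- [Bat] M. Batanin, *Symmetrisation of $n$-operads and compactification of real configuration spaces*, Adv. Math. 211 (2007).
- [Be1] C. Berger, *A cellular nerve for higher categories*, Adv. Math. 169 (2002).
- [Be2] C. Berger, *Iterated wreath product of the simplex category and iterated loop spaces*, Adv. Math. 213 (2007); arXiv:math/0512575.
- [BR] J. Bergner, C. Rezk, *Reedy categories and the $\Theta$-construction*, Math. Z. 274 (2013).
- [BS] S. Barkan, J. Steinebrunner, *Segalification and the Boardman–Vogt tensor product*, arXiv:2301.08650.
- [Bw] C. Barwick, *From operator categories to higher operads*, Geom. Topol. 22 (2018).
- [BZ] A. Björner, G. Ziegler, *Combinatorial stratification of complex arrangements*, J. Amer. Math. Soc. 5 (1992).
- [Co] F. Cohen, *The homology of $\mathcal C_{n+1}$-spaces, $n\ge0$*, in Lecture Notes in Math. 533, Springer, 1976.
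- [FN] R. Fox, L. Neuwirth, *The braid groups*, Math. Scand. 10 (1962).
- [Ha] R. Haugseng, *On the equivalence between $\Theta_n$-spaces and iterated Segal spaces*, arXiv:1604.08480.
- [Hi] P. Hirschhorn, *Model Categories and Their Localizations*, Amer. Math. Soc., 2003.
- [Ju] B. Juran, *A genuine equivariant recognition principle for finite groups*, arXiv:2508.04421.
- [Lu] J. Lurie, *Higher Algebra*, 2017.
- [Pi] T. Pirashvili, *Dold–Kan type theorem for $\Gamma$-groups*, Math. Ann. 318 (2000).
- [Re] C. Rezk, *A Cartesian presentation of weak $n$-categories*, Geom. Topol. 14 (2010).
- [Se] G. Segal, *Categories and cohomology theories*, Topology 13 (1974).
- [Sta] J. Stasheff, *Homotopy associativity of H-spaces I, II*, Trans. Amer. Math. Soc. 108 (1963).
- [Ste] R. Stenzel, *The higher algebra and geometry of monoidal bicategories*, arXiv:2602.14424.
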